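\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\vol}{\widehat{\mathrm{vol}}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{A volume for cycles of every dimension\\ on compact K\"ahler manifolds}}
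\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $(p,p)$-classes on a compact K\"ahler manifold, we construct a volume functional by cone duality. It extends Boucksom's volume of $(1,1)$-classes and Xiao's volume of curve classes to all codimensions, which answers a question of Xiao. We prove that it is continuous, log concave, and positive exactly on the big classes. It equals the asymptotic number of arbitrarily placed points at which currents in the class can have prescribed Lelong numbers. It is also the best constant in a Calabi--Yau theorem for $(p,p)$-currents.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this paper, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $k,p$ are positive integers with $k+p=n$. A positive current always means a strongly positive current. We denote by $\N_k\subseteq H^{p,p}_{BC}(X,\R)$ the cone of classes of closed positive currents of bidimension $(k,k)$. It contains the classes of all effective $k$-cycles. A class $\gamma$ is called \emph{big} if it lies in the interior of $\N_k$. Equivalently, $\gamma-\delta\omega^p\in\N_k$ for some K\"ahler class $\omega$ and some $\delta>0$.

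For $p=1$, this cone is governed by the volume, which plays three roles. It is positive exactly on big classes (see \cite{DP04,Bou02}). It tells which Lelong numbers can be imposed at a finite set of points, by Demailly's mass concentration (see \cite{Dem93}). And it is the total mass of the Monge--Amp\`ere equations that can be solved in the class (see \cite{Yau78,Bou02}). The duality of this cone with the movable cone, conjectured in \cite{BDPP13}, was recently proved by Tosatti \cite{Tos26}.

For $k=1$, Xiao \cite{Xia17} defined a volume as the polar transform of the volume of K\"ahler classes, and showed that it detects bigness. At the end of that paper he asked for a volume of $k$-cycles for every $k$, to be obtained as the polar transform of a suitable function on smooth positive forms.

On projective varieties there is an enumerative theory in all dimensions, due to Lehmann \cite{Leh16}. His mobility and weighted mobility count the points that effective cycles can be made to pass through, and they detect the interior of the cone of effective cycles. For curves, Lehmann and Xiao \cite{LX19} identified the weighted mobility with Xiao's volume. Lehmann's arguments rely on hyperplane sections and on specialization in the Chow variety. They do not apply to currents, which need not be limits of cycles even on projective manifolds (see \cite{BH17}). For currents with $2\le k\le n-2$, bigness criteria are known for differences of powers of nef $(1,1)$-classes (see \cite{Xia15}), but we know of no volume that detects bigness. The two most direct generalizations of the definitions of Boucksom and Xiao both fail to do so (see Section \ref{sec examples}).

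We give such a volume here. For real $(k,k)$-forms, we write $\Phi\le\Phi'$ if $\Phi'-\Phi$ is weakly positive, that is, non-negative on every complex $k$-plane. We write $\Phi>0$ if $\Phi$ is positive on every complex $k$-plane.

\begin{definition}\label{def vol}
Let $\G_k\subseteq H^{k,k}_A(X,\R)$ be the cone of Aeppli classes of smooth $dd^c$-closed forms $\Omega>0$. For $\beta\in\G_k$, set
$$u(\beta)=\sup\Big\{\int_Xg^n\ :\ g\text{ is a Hermitian metric and }g^k\le\Omega\text{ for some }\Omega\in\beta\Big\}.$$
The volume of a class $\gamma\in H^{p,p}_{BC}(X,\R)$ is
$$\vol(\gamma)=\inf_{\beta\in\G_k,\ u(\beta)=1}\max(\langle\gamma,\beta\rangle,0)^{\frac np}.$$
\end{definition}

Our main result extends the bigness criterion of Demailly--P\u aun and Boucksom to every codimension.

\begin{theorem}\label{thm big}
Let $X$ be an $n$-dimensional compact K\"ahler manifold.\\
(1) $\vol$ is continuous on $H^{p,p}_{BC}(X,\R)$, and $\vol^{p/n}$ is concave and homogeneous of degree one on $\N_k$. A class $\gamma$ is big if and only if $\vol(\gamma)>0$.\\
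(2) There are constants $c>0$ and $m>1$, depending only on $n$ and $k$, with the following property. If $\omega$ is a K\"ahler class with $\omega^n=1$, if $0\neq\gamma\in\N_k$, and if $d=\langle\gamma,\omega^k\rangle$, then
$$\gamma-c\,d\,\bigg(\frac{\vol(\gamma)^{p/n}}{d}\bigg)^{m}\omega^p\ \in\ \N_k.$$
(3) $\vol(\alpha^p)=\alpha^n$ for every nef $(1,1)$-class $\alpha$. For $p=1$, $\vol$ is Boucksom's volume. For $k=1$, it is Xiao's volume.
\end{theorem}

The volume has an exact enumerative meaning. For $\gamma\in\N_k$, define the \emph{Lelong count} $\lc(\gamma)$ as the supremum of the integers $b$ such that, for any $b$ points of $X$, some closed positive current in $\gamma$ has Lelong number at least one at each of them. This is Lehmann's weighted mobility count with currents in place of cycles.

\begin{theorem}\label{thm lelong}
Let $\gamma\in\N_k$.\\
(1) For any distinct points $x_1,\dots,x_b\in X$ and any $\nu_1,\dots,\nu_b\ge0$ with
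$$\sum_{i=1}^b\nu_i^{n/p}\le\vol(\gamma),$$
there is a closed positive current $T\in\gamma$ with $\nu(T,x_i)\ge\nu_i$ for all $i$.\\
(2) We have
$$\lim_{t\to\infty}\frac{\lc(t\gamma)}{t^{n/p}}=\vol(\gamma).$$
In particular, $\gamma$ is big if and only if $\lc(t\gamma)$ is not $o(t^{n/p})$.
\end{theorem}

Thus Lehmann's bigness criterion and the Lehmann--Xiao identity both have analogues for currents, in every dimension and on every compact K\"ahler manifold.

The volume also has an analytic meaning. A positive $(p,p)$-form $\tau$ is a Hermitian form on $\Lambda^pT_X$. A suitable power of its determinant is an intrinsic $(n,n)$-form $\Det\tau$, normalized so that $\Det(\omega^p)=\omega^n$ (see (\ref{eq det})). We write $T_{ac}$ for the absolutely continuous part of a positive current $T$.

\begin{theorem}\label{thm CY}
Let $\gamma\in\N_k$, and let $\cP(\gamma)$ be the set of closed positive currents in $\gamma$.\\
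(1) With $g$ ranging over the Hermitian metrics such that $\int_Xg^n=1$, we have
$$\vol(\gamma)^{\frac pn}=\inf_g\ \max_{T\in\cP(\gamma)}\int_XT\wedge g^k.$$
(2) $\vol(\gamma)$ is the largest number $V\geq 0$ such that, for every smooth volume form $\mu$ of mass one, some $T\in\cP(\gamma)$ satisfies $\Det T_{ac}\ge V\mu$ almost everywhere.
\end{theorem}

\begin{remark}
For $2\le k\le n-2$, solvability for a single $\mu$ does not imply bigness (see Example \ref{eg torus}). So the proof of Theorem \ref{thm big} cannot be a pointwise eigenvalue estimate, as it is for $p=1$. Our main new tool is a local one, Proposition \ref{prop gain}. It says that any non-zero weakly positive form, however degenerate, can be converted into Hermitian volume after adding rapidly oscillating $dd^c$-exact forms.

The other ingredients are borrowed. The relaxation in Section \ref{sec local}, and its concavity along plane waves, follow a standard scheme in the calculus of variations (see \cite{FM99}). The Hahn--Banach arguments go back to \cite{Sul76,Lam99}; for $p=1$, such an argument is used in \cite{Tos26} to bound $T_{ac}^n$ from below. The Monge--Amp\`ere equation in Section \ref{sec big} is chosen as in Chiose \cite{Chi16} and Popovici \cite{Pop16}.
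\end{remark}

\section{Characterizing volume for cycles}

\subsection{Technical preliminaries}

\subsubsection{Positive forms and cone duality}

We refer to \cite[Chapter III]{Dem12} for positive forms and currents. We set $dd^c=\frac i\pi\partial\bar\partial$ and $N=\binom nk=\binom np$. On $\C^n$, let $\omega_0=i\sum dz_j\wedge d\bar z_j$. A real $(k,k)$-form can be written as
$$\Phi=k!\,i^{k^2}\sum_{|I|=|J|=k}\Phi_{IJ}\,dz_I\wedge d\bar z_J,$$
where $(\Phi_{IJ})$ is a Hermitian $N\times N$ matrix. The matrix of $\omega_0^k$ is the identity. We call $\Phi$ \emph{semidefinite} (resp. \emph{definite}) if its matrix is positive semidefinite (resp. positive definite). Strongly positive forms are semidefinite, semidefinite forms are weakly positive, and definite forms satisfy $\Phi>0$.

For semidefinite $\Phi$, put
\begin{equation}\label{eq det}
\Det\Phi=\big(\det(\Phi_{IJ})\big)^{\frac n{kN}}\,\omega_0^n.
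\end{equation}
Since $\det(\Lambda^kL)=(\det L)^{kN/n}$ for $L\in GL_n(\C)$, this does not depend on the coordinates, and $\Det(A^k)=A^n$ for every semipositive $(1,1)$-form $A$. By Minkowski's determinant inequality, $\Phi\mapsto(\Det\Phi)^{k/n}$ is concave. The same definitions apply in bidegree $(p,p)$.

If $\tau$ is a $(p,p)$-form, then $\tau\wedge\Phi=N^{-1}\tr(\tau'\Phi)\,\omega_0^n$, where $\tau'$ is the transpose of the matrix of $\tau$, conjugated by a signed permutation. Hence, for semidefinite $\tau$ and $\Phi$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq amgm}
\tau\wedge\Phi\ge(\Det\tau)^{\frac pn}(\Det\Phi)^{\frac kn},\qquad
(\Det\tau)^{\frac pn}=\inf_{\Phi\text{ definite}}\frac{\tau\wedge\Phi}{(\Det\Phi)^{k/n}}.
\end{equation}
For a positive definite $(1,1)$-form $A$, we write $\tr_A\Phi=\Phi\wedge A^p/A^n$. If $A$ is diagonal with entries $\lambda_j$, then
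\begin{equation}\label{eq trace}
\tr_A\Phi=\frac1N\sum_I\frac{\Phi_{II}}{\prod_{j\in I}\lambda_j}.
\end{equation}
The form $A^p$ is an interior point of the strongly positive cone. Therefore $\{\Phi\ge0:\tr_A\Phi=1\}$ is compact.

Now fix a K\"ahler metric $\omega$ on $X$. For $\gamma\in\N_k$, all currents in $\cP(\gamma)$ have mass $\langle\gamma,\omega^k\rangle$. So $\cP(\gamma)$ is convex and weakly compact, and $\N_k$ is closed. For a continuous real $(k,k)$-form $\Phi$ on $X$, put
$$M_\gamma(\Phi)=\max_{T\in\cP(\gamma)}\int_XT\wedge\Phi.$$
This functional is non-decreasing, continuous for uniform convergence, and unchanged when $dd^c$ of a smooth form is added to $\Phi$.

\begin{lemma}\label{lemma HB}
(1) $\gamma\in\N_k$ if and only if $\langle\gamma,\beta\rangle\ge0$ for all $\beta\in\G_k$.\\
(2) For $\gamma\in\N_k$, we have
$$M_\gamma(\Phi)=\inf\{\langle\gamma,\Omega\rangle:\ \Omega\text{ smooth},\ dd^c\Omega=0,\ \Omega\ge\Phi\}.$$
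\end{lemma}

\begin{proof}
The case $\gamma=0$ is trivial, as are the necessity in (1) and the inequality $\le$ in (2). Let $\gamma\ne0$ and $d=\langle\gamma,\omega^k\rangle$. If $d\le0$, then $\gamma\notin\N_k$, and $\gamma$ is negative on some class of $\G_k$ near $\omega^k$. So assume $d>0$. Let $K$ be the compact convex set of all positive currents of bidimension $(k,k)$ and mass $d$, closed or not. Let $L$ be the closed affine space of all closed real $(p,p)$-currents in the class $\gamma$.

(1) If $\gamma\notin\N_k$, then $K\cap L=\emptyset$. By the Hahn--Banach theorem, there are a smooth form $\Psi$ and a constant $c$ with $\int T\wedge\Psi<c<\int S\wedge\Psi$ for all $T\in K$ and $S\in L$. The second inequality forces $dd^c\Psi=0$. Testing the first on Dirac masses shows that $\Omega=(c/d)\omega^k-\Psi>0$. And $\langle\gamma,\Omega\rangle=c-\langle\gamma,\Psi\rangle<0$.

(2) Let $M>M_\gamma(\Phi)$. The compact convex set $\{(T,\int T\wedge\Phi):T\in K\}$ is disjoint from $L\times[M,\infty)$. Separating them, we get a smooth form $\Psi$ and constants $a,c$ such that
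$$\int T\wedge(\Psi+a\Phi)<c<\int S\wedge\Psi+as\qquad(T\in K,\ S\in L,\ s\ge M).$$
Then $dd^c\Psi=0$ and $a\ge0$. Taking $T=S\in\cP(\gamma)$ excludes $a=0$, so we may take $a=1$. Now $\Omega=(c/d)\omega^k-\Psi$ satisfies $\Omega\ge\Phi$ and $\langle\gamma,\Omega\rangle<M$.
\end{proof}

For $\gamma\in\N_k$, let $v(\gamma)$ denote the right-hand side of Theorem \ref{thm CY}(1). Continuous semipositive $(1,1)$-forms $g$ are uniform limits of Hermitian metrics, so they all satisfy
\begin{equation}\label{eq basic}
M_\gamma(g^k)\ge v(\gamma)\Big(\int_Xg^n\Big)^{\frac kn}.
\end{equation}

\begin{lemma}\label{lemma yau}
For a K\"ahler class $\omega$, we have $v(\omega^p)=(\omega^n)^{p/n}$.
\end{lemma}

\begin{proof}
We may assume $\omega^n=1$. Taking $g$ to be a K\"ahler metric in $\omega$ gives $v\le1$. For any Hermitian metric $g$ of volume one, Yau's theorem \cite{Yau78} gives a K\"ahler metric $A\in\omega$ with $A^n=g^n$. By (\ref{eq amgm}), $\int A^p\wedge g^k\ge1$.
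\end{proof}

\subsubsection{A local invariant of positive forms}\label{sec local}

Let $\Phi>0$ be a continuous $(k,k)$-form on an $n$-dimensional complex manifold $Y$. We call $(g,\eta)$ an \emph{admissible pair} for $\Phi$ on $Y$ if $g$ is a continuous semipositive $(1,1)$-form, $\eta$ is a smooth real $(k-1,k-1)$-form, both have compact support in $Y$, and
$$g^k\le\Phi+dd^c\eta\quad\text{on }Y.$$

\begin{definition}
Let $B\subset\C^n$ be the unit ball, and let $\Phi>0$ have constant coefficients. We define $\fS(\Phi)$ to be the constant $(n,n)$-form such that
$$\int_B\fS(\Phi)=\sup\Big\{\int_Bg^n:(g,\eta)\text{ is admissible for }\Phi\text{ on }B\Big\}.$$
\end{definition}

The supremum is finite. Indeed, if we embed $B$ in a flat torus, then $M_{\omega_0^p}(g^k)\le\int\Phi\wedge\omega_0^p$ there, and (\ref{eq basic}) and Lemma \ref{lemma yau} bound $\int g^n$. Clearly $\fS$ is non-decreasing and homogeneous of degree $n/k$. Since $(1-\varepsilon)\Phi\le\Phi'\le(1+\varepsilon)\Phi$ for $\Phi'$ near $\Phi$, it follows that $\fS$ is continuous on the open cone $\{\Phi>0\}$. Taking $\eta=0$ and cutting off $\omega_0$, we see that $\fS(\omega_0^k)\ge\omega_0^n$.

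\begin{lemma}\label{lemma cover}
(1) $\fS(L^*\Phi)=L^*\fS(\Phi)$ for all $L\in GL_n(\C)$. Hence, applying $\fS$ pointwise to a continuous form $\Phi>0$ on a complex manifold $Y$, we obtain a well-defined $(n,n)$-form $\fS(\Phi)$.\\
(2) For every $a<\int_Y\fS(\Phi)$, there is an admissible pair for $\Phi$ on $Y$ with $\int_Yg^n>a$.
\end{lemma}

\begin{proof}
We first prove (2) for an open set $Y\subseteq\C^n$, with $\fS(\Phi)$ computed in the given coordinates. Fix $\varepsilon>0$ with $(1-\varepsilon)^{n/k}\int_Y\fS(\Phi)>a$. By continuity and Vitali's covering theorem, there are finitely many disjoint balls $B_j=B(x_j,r_j)\Subset Y$ such that
$$\Phi\ge\Phi_j:=(1-\varepsilon)\Phi(x_j)\ \text{ on }B_j,\qquad\sum_j\int_{B_j}\fS(\Phi_j)>a.$$
Choose nearly optimal pairs $(g_j,\eta_j)$ for $\Phi_j$ on $B$. On $B_j$, let $g$ and $\eta$ have the coefficients $g_j((z-x_j)/r_j)$ and $r_j^2\eta_j((z-x_j)/r_j)$. Extend them by zero. This is the required pair.

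Apply this to a constant form $\Phi$ on the ellipsoid $L(B)$, and pull the pair back by $L$. We get $\fS(L^*\Phi)\ge L^*\fS(\Phi)$. The same inequality for $L^{-1}$ gives (1). For general $Y$, (2) follows by working in finitely many disjoint coordinate open sets on which the total integral of $\fS(\Phi)$ exceeds $a$.
\end{proof}

We will use Lemma \ref{lemma cover} in two ways. Taking $Y=X$ and using (\ref{eq basic}), we get, for $\gamma\in\N_k$ and continuous $\Phi>0$,
\begin{equation}\label{eq global}
M_\gamma(\Phi)\ge v(\gamma)\Big(\int_X\fS(\Phi)\Big)^{\frac kn}.
\end{equation}
Taking $Y=B$, we get, for constant $\Phi>0$ and any smooth $\eta$ with compact support in $B$ such that $\Phi+dd^c\eta>0$,
\begin{equation}\label{eq quasi}
\int_B\fS(\Phi)\ge\int_B\fS(\Phi+dd^c\eta).
\end{equation}

\begin{lemma}\label{lemma wave}
Let $\Phi>0$ be constant, and let $\Xi=i\,dz_1\wedge d\bar z_1\wedge\Psi$, where $\Psi$ is a constant real $(k-1,k-1)$-form. Then $t\mapsto\fS(\Phi+t\Xi)$ is concave on the interval where $\Phi+t\Xi>0$.
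\end{lemma}

\begin{proof}
It suffices to check concavity at $t=0$. Let $t_-<0<t_+$ lie in the interval, with $\rho t_-+(1-\rho)t_+=0$. Let $h$ be a smooth $1$-periodic function with $t_-\le h''\le t_+$, and let $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$. The forms $\eta_j=\pi j^{-2}\chi\, h(j(z_1+\bar z_1))\Psi$ satisfy
$$dd^c\eta_j=\chi\,h''(j(z_1+\bar z_1))\,\Xi+O(1/j)$$
uniformly. So $\Phi+dd^c\eta_j>0$ for large $j$. Apply (\ref{eq quasi}), let $j\to\infty$, and then let $\chi$ increase to $1$. This gives
$$\fS(\Phi)\ge\int_0^1\fS(\Phi+h''(s)\Xi)\,ds.$$
Here $h''$ can be any smooth periodic function of mean zero with values in $[t_-,t_+]$. Letting it tend to a function with the two values $t_\pm$, we obtain $\fS(\Phi)\ge\rho\,\fS(\Phi+t_-\Xi)+(1-\rho)\fS(\Phi+t_+\Xi)$.
\end{proof}

\begin{proposition}\label{prop det}
If $\Phi$ is definite, then $\fS(\Phi)\ge\Det\Phi$.
\end{proposition}

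\begin{proof}
Choose unitary coordinates, and split the multi-indices according to whether they contain $1$ or not. Write the matrix of $\Phi$ in blocks $a,b,d$, and put
$$\sigma=a-bd^{-1}b^*,\qquad\Phi_t=\begin{pmatrix}a+t\sigma&b\\b^*&d\end{pmatrix},\qquad\Phi'=\begin{pmatrix}\sigma&0\\0&d\end{pmatrix},$$
so that $\Phi_0=\Phi$. The Schur complement $\sigma$ is positive definite, and $\Phi_t$ is definite for $t>-1$. A form whose matrix has only an upper left block is divisible by $i\,dz_1\wedge d\bar z_1$. By Lemma \ref{lemma wave}, $t\mapsto\fS(\Phi_t)$ is concave on $(-1,\infty)$. It is also non-negative, so
$$\fS(\Phi)\ge\frac{\fS(\Phi_t)}{1+t}=\fS(L_t^*\Phi_t)\qquad(t>0),$$
where $L_t$ multiplies $z_1$ by $(1+t)^{-1/2}$ and fixes the other coordinates. As $t\to\infty$, we have $L_t^*\Phi_t\to\Phi'$. Therefore $\fS(\Phi)\ge\fS(\Phi')$. The matrix $\Phi'$ has the same determinant as $\Phi$, and it has strictly smaller trace unless $b=0$.

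Now consider the definite forms $\Theta$ with
$$\Det\Theta=\Det\Phi,\qquad\tr_{\omega_0}\Theta\le\tr_{\omega_0}\Phi,\qquad\fS(\Theta)\le\fS(\Phi).$$
They form a non-empty compact set. Let $\Theta$ have minimal trace in it. By the previous paragraph, the off-diagonal block of $\Theta$ vanishes in all unitary coordinates. So $\Theta$ is invariant under every unitary map that fixes a hyperplane pointwise. Such maps generate $U(n)$, which acts irreducibly on $\Lambda^k\C^n$. Hence $\Theta$ is a multiple of $\omega_0^k$, and $\fS(\Phi)\ge\fS(\Theta)\ge\Det\Theta=\Det\Phi$.
\end{proof}

A weakly positive form may have negative eigenvalues, so Proposition \ref{prop det} does not apply to $A^k+\Phi$ when $\Phi\geq 0$ is large. We therefore convert $\Phi$ into volume in small portions.

\begin{proposition}\label{prop gain}
There is $\theta=\theta(n,k)\in(0,1)$ such that, for every positive definite $(1,1)$-form $A$ and every $\Phi\ge0$,
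$$\fS(A^k+\Phi)\ge\tfrac12(\tr_A\Phi)^\theta A^n.$$
\end{proposition}

\begin{proof}
Put
$$\varphi(t)=\inf\{\fS(A^k+\Phi)/A^n:\ \Phi\ge0,\ \tr_A\Phi\ge t\}.$$
By Lemma \ref{lemma cover}(1), $\varphi$ does not depend on $A$. It is non-decreasing, and $\varphi\ge1$. Let $\Sigma$ be the compact set $\{\Phi\ge0:\tr_{\omega_0}\Phi=1\}$.

For small $\kappa>0$ and $\Phi\in\Sigma$, the form $\omega_0^k+\kappa\Phi$ is definite, and
$$\Det(\omega_0^k+\kappa\Phi)=\big(1+\tfrac nk\kappa+O(\kappa^2)\big)\omega_0^n$$
uniformly on $\Sigma$. By Proposition \ref{prop det}, we can fix $\kappa\in(0,1)$ and $\lambda\in(1,2)$ with $\fS(\omega_0^k+\kappa\Phi)>\lambda\omega_0^n$ for all $\Phi\in\Sigma$.

We claim that there is $K\ge1$ such that, for every $\Phi\in\Sigma$, the form $\omega_0^k+\kappa\Phi$ has an admissible pair $(g,\eta)$ on $B$ with
\begin{equation}\label{eq pair}
g\le K\omega_0,\qquad\int_Bg^n\ge\lambda\int_B\omega_0^n.
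\end{equation}
Indeed, for given $\Phi$ and small $\varepsilon>0$, the form $(1-\varepsilon)(\omega_0^k+\kappa\Phi)$ has an admissible pair satisfying the second inequality. This pair is admissible for $\omega_0^k+\kappa\Phi'$ whenever $\Phi'$ is near $\Phi$. So finitely many pairs suffice for all of $\Sigma$, which proves the claim.

Let $\Phi\in\Sigma$, take $(g,\eta)$ as in (\ref{eq pair}), and let $t,\varepsilon>0$. The constant form $\Theta=(1+\varepsilon)\omega_0^k+(\kappa+K^kt)\Phi$ satisfies
$$\Theta+dd^c\eta\ \ge\ \varepsilon\omega_0^k+g^k+K^kt\,\Phi\ >\ 0.$$
At a point where $g$ is positive definite, (\ref{eq trace}) gives $\tr_g(K^kt\,\Phi)\ge t$, because $g\le K\omega_0$ and the diagonal entries of $\Phi$ are non-negative. So $\fS(\Theta+dd^c\eta)\ge\varphi(t)g^n$ at such points. This also holds where $g^n=0$. By (\ref{eq quasi}) and (\ref{eq pair}), $\fS(\Theta)\ge\lambda\varphi(t)\omega_0^n$. Letting $\varepsilon\to0$ and varying $\Phi$, we obtain
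$$\varphi(\kappa+K^kt)\ge\lambda\varphi(t).$$
With $R=1+K^k$, this gives $\varphi(Rt)\ge\lambda\varphi(t)$ for $t\ge1$, and so $\varphi(R^j)\ge\lambda^j$ for all $j\ge0$. Thus $\varphi(t)\ge\lambda^{-1}t^\theta$ for all $t\geq 0$, where $\theta=\log\lambda/\log R$.
\end{proof}

\subsection{Volume characterization}

\begin{proof}[Proof of Theorem \ref{thm CY}]
(1) If $g^k\le\Omega\in\beta$, then $\langle\gamma,\beta\rangle\ge M_\gamma(g^k)$. By (\ref{eq basic}),
$$\langle\gamma,\beta\rangle\ge v(\gamma)\,u(\beta)^{k/n}\qquad(\beta\in\G_k).$$
Taking $\gamma=\omega^p$ shows that $u$ is finite. It is clearly positive and homogeneous of degree $n/k$. So $\vol(\gamma)^{p/n}\ge v(\gamma)$.

Conversely, let $g$ be a Hermitian metric of volume one and let $\varepsilon>0$. Lemma \ref{lemma HB} gives a $dd^c$-closed form $\Omega\ge g^k$ with $\langle\gamma,\Omega\rangle\le M_\gamma(g^k)+\varepsilon$. Its class $\beta$ lies in $\G_k$ and has $u(\beta)\ge1$. Hence $\vol(\gamma)^{p/n}\le M_\gamma(g^k)+\varepsilon$.

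(2) Suppose that $V$ has the stated property. Given $g$ of volume one, take $\mu=g^n$ and a corresponding current $T$. By (\ref{eq amgm}),
$$\int_XT\wedge g^k\ge\int_XT_{ac}\wedge g^k\ge V^{p/n}.$$
So $V\le\vol(\gamma)$.

It remains to show that $\vol(\gamma)$ has the property. Fix $\mu$, and let $\mathcal C$ be the set of continuous semidefinite $(k,k)$-forms $\Phi$ with
$$\int_X(\Det\Phi)^{\frac kn}\mu^{\frac pn}\ge1.$$
This set is convex. For $\Phi\in\mathcal C$, H\"older's inequality gives $\int_X\Det\Phi\ge1$. Applying (\ref{eq global}) and Proposition \ref{prop det} to $\Phi+\varepsilon\omega^k$, and letting $\varepsilon\to0$, we get $M_\gamma(\Phi)\ge v(\gamma)$.

The pairing of $\cP(\gamma)$ with $\mathcal C$ is bilinear and separately continuous, and $\cP(\gamma)$ is compact and convex. By the minimax theorem \cite{Sio58}, a single $T\in\cP(\gamma)$ satisfies $\int T\wedge\Phi\ge v(\gamma)$ for all $\Phi\in\mathcal C$. By homogeneity,
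$$\int_XT\wedge\Phi\ge v(\gamma)\int_X(\Det\Phi)^{\frac kn}\mu^{\frac pn}$$
for every continuous semidefinite $\Phi$. In a chart, take $\Phi=\chi\Phi_0$, with $\chi\ge0$ a test function and $\Phi_0$ constant and definite. We obtain an inequality of measures, whose absolutely continuous part is
$$T_{ac}\wedge\Phi_0\ge v(\gamma)(\Det\Phi_0)^{\frac kn}\mu^{\frac pn}\quad\text{a.e.}$$
Let $\Phi_0$ run through a countable dense set. Then (\ref{eq amgm}) gives $\Det T_{ac}\ge v(\gamma)^{n/p}\mu=\vol(\gamma)\mu$ almost everywhere.
\end{proof}

\section{Volume functional and big classes}

\subsection{Bigness and continuity}\label{sec big}

\begin{proof}[Proof of Theorem \ref{thm big}(2)]
Put $v=v(\gamma)=\vol(\gamma)^{p/n}$. We may assume $v>0$. We use the same symbol $\omega$ for a K\"ahler metric in the given class. Let $\Omega>0$ be any smooth $dd^c$-closed $(k,k)$-form with $\int_X\Omega\wedge\omega^p=1$. By Lemma \ref{lemma HB}(1), it suffices to prove
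\begin{equation}\label{eq goal}
\langle\gamma,\Omega\rangle\ge c\,d\,(v/d)^m.
\end{equation}

By Yau's theorem, there is a K\"ahler metric $A$ in the class of $\omega$ with
$$A^n=\Omega\wedge\omega^p.$$
Let $\lambda_1\le\dots\le\lambda_n$ be its eigenvalues with respect to $\omega$. The form $A^p-\lambda_1\cdots\lambda_p\,\omega^p$ is strongly positive, so $\tr_A\Omega\ge\lambda_1\cdots\lambda_p$. Hence
$$\int_X\frac{A^n}{\tr_A\Omega}\le\int_X\lambda_{p+1}\cdots\lambda_n\,\omega^n\le N\int_XA^k\wedge\omega^p=N.$$
Since $A^n$ is a probability measure and $s\mapsto s^{-\theta}$ is convex and decreasing, Jensen's inequality gives
$$\int_X(\tr_A\Omega)^\theta A^n\ge N^{-\theta}.$$

For $t>0$, apply (\ref{eq global}) and Proposition \ref{prop gain} to the $dd^c$-closed form $A^k+t\Omega$:
$$d+t\langle\gamma,\Omega\rangle=M_\gamma(A^k+t\Omega)\ge v\Big(\tfrac12t^\theta N^{-\theta}\Big)^{\frac kn}=c_1v\,t^{1/m},$$
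where $m=n/(k\theta)$ and $c_1=(2N^\theta)^{-k/n}$. The choice $t=(2d/(c_1v))^m$ yields $\langle\gamma,\Omega\rangle\ge d/t$. This is (\ref{eq goal}) with $c=(c_1/2)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm big}(1)]
By Lemma \ref{lemma HB}(1), $\vol$ vanishes outside $\N_k$. On $\N_k$, the function $\vol^{p/n}$ is an infimum of non-negative linear functions. So it is concave, homogeneous, and non-decreasing for the order defined by $\N_k$. If $\gamma-\delta\omega^p\in\N_k$ with $\delta>0$, then $\vol(\gamma)\ge\vol(\delta\omega^p)>0$ by Lemma \ref{lemma yau}. Conversely, if $\vol(\gamma)>0$, then $\gamma$ is big by part (2).

Concavity gives continuity in the interior of $\N_k$. As an infimum of continuous functions, $\vol$ is upper semicontinuous everywhere. Since it is non-negative, it is continuous at each of its zeros. These include all points outside the interior of $\N_k$.
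\end{proof}

\subsection{Relation with mobility}

In local coordinates centered at $x$, put $\omega_e=\omega_0/2\pi$, so that $\int_{|z|<r}\omega_e^n=r^{2n}$. For a closed positive current $T$ of bidimension $(k,k)$, the ratio
$$\nu(T,x,r)=r^{-2k}\int_{|z|<r}T\wedge\omega_e^k$$
decreases to the Lelong number $\nu(T,x)$ as $r$ decreases to $0$. It follows that $\nu(T,x)$ is upper semicontinuous in the pair $(T,x)$.

\begin{proof}[Proof of Theorem \ref{thm lelong}(1)]
Let $a=(a_1,\dots,a_b)\in\R_{\ge0}^b$. For small $\varepsilon>0$, choose cut-off functions $0\le\chi_i\le1$ supported in the coordinate balls of radius $\varepsilon$ around the $x_i$, with $\int\chi_i^n\omega_e^n\ge(1-\varepsilon)\varepsilon^{2n}$. The form $g=\varepsilon^{-2}\sum a_i^{1/k}\chi_i\omega_e$ satisfies
$$\int_Xg^n\ge(1-\varepsilon)\sum a_i^{n/k},\qquad\int_XT\wedge g^k\le\sum a_i\,\nu(T,x_i,\varepsilon).$$
By (\ref{eq basic}), there is $T_\varepsilon\in\cP(\gamma)$ with
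$$\sum a_i\,\nu(T_\varepsilon,x_i,\varepsilon)\ge(1-\varepsilon)^{k/n}\,v(\gamma)\,\|a\|_{n/k}.$$
By the monotonicity in $r$, any weak limit $T$ of the $T_\varepsilon$ as $\varepsilon\to0$ satisfies
\begin{equation}\label{eq weights}
\sum a_i\,\nu(T,x_i)\ge v(\gamma)\|a\|_{n/k}.
\end{equation}

Let $\Lambda\subset\R^b_{\ge0}$ be the set of vectors $\nu$ such that some $T\in\cP(\gamma)$ has $\nu(T,x_i)\ge\nu_i$ for all $i$. It is closed and convex, and it is stable under decreasing the coordinates. So a vector $\nu\in\R_{\ge0}^b\setminus\Lambda$ is strictly separated from $\Lambda$ by some $a\in\R^b_{\ge0}$. By (\ref{eq weights}) and H\"older's inequality,
$$v(\gamma)\|a\|_{n/k}<\sum a_i\nu_i\le\|a\|_{n/k}\|\nu\|_{n/p}.$$
Thus $\sum\nu_i^{n/p}>\vol(\gamma)$.
\end{proof}

For the upper bound, we need configurations of points on which Lelong numbers are as expensive as possible.

\begin{lemma}\label{lemma grid}
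Let $\gamma\in\N_k$, let $\{|z|<r\}$ be a coordinate ball centered at $x$, let $\ell\ge1$ be an integer, and let $\varepsilon>0$. Then the ball contains a set $S$ of $\ell^n$ points such that
$$\sum_{y\in S}\nu(T,y)\le\ell^k\,\nu(T,x,r)+\varepsilon\qquad\text{for all }T\in\cP(\gamma).$$
\end{lemma}

\begin{proof}
Consider $F(z)=(z_1^\ell,\dots,z_n^\ell)$ as a proper map from a small polydisc onto a polydisc. For small $s>0$, let $w_s=(s,\dots,s)$ and $S_s=F^{-1}(w_s)$. The map $F$ is a local biholomorphism at the $\ell^n$ points of $S_s$. Moreover, $\log|F|=\ell\log|z|+O(1)$. By Demailly's comparison theorem and the formula for the Lelong numbers of direct images (see \cite[Chapter III, \S7 and \S9]{Dem12}),
$$\nu(F_*T,w_s)=\sum_{y\in S_s}\nu(T,y),\qquad\nu(F_*T,0)=\nu(T,\log|F|)=\ell^k\nu(T,x).$$
Suppose that no $S_s$ works. Then there are $s_j\to0$ and $T_j\in\cP(\gamma)$ with $\nu(F_*T_j,w_{s_j})>\ell^k\nu(T_j,x,r)+\varepsilon$. We may assume $T_j\to T$. Lelong numbers are upper semicontinuous, and masses of open balls are lower semicontinuous. So
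$$\ell^k\nu(T,x)=\nu(F_*T,0)\ge\ell^k\nu(T,x,r)+\varepsilon,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lelong}(2)]
Part (1) gives $\lc(t\gamma)\ge\lfloor t^{n/p}\vol(\gamma)\rfloor$. For the upper bound we may assume $\gamma\ne0$. Fix a Hermitian metric $g$ of volume one and $\varepsilon\in(0,1)$, and put $M=M_\gamma(g^k)>0$.

Near any point, there are coordinates in which $\omega_e\le g$ and $g^n/\omega_e^n$ is as close to $1$ as we like. By Vitali's covering theorem, there are finitely many disjoint coordinate balls $B_j$, of radii $r_j$, such that $\omega_e\le g$ on $B_j$ and
$$a:=\sum_jr_j^{2n}\ge1-\varepsilon.$$
For small $w>0$, apply Lemma \ref{lemma grid} in each $B_j$ with $\ell_j=\lfloor r_j^2/w\rfloor$. We get a set $S$ of $b(w)=\sum\ell_j^n$ points such that, for all $T\in\cP(\gamma)$,
$$\sum_{y\in S}\nu(T,y)\le w^{-k}\sum_j\int_{B_j}T\wedge g^k+1\le w^{-k}M+1.$$
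Consequently, $\lc(t\gamma)\ge b(w)$ implies
\begin{equation}\label{eq count}
b(w)\le t\,(w^{-k}M+1).
\end{equation}

Now define $w$ by $w^{-p}=(1+\varepsilon)tM/a$, and let $t\to\infty$. The left side of (\ref{eq count}) is asymptotic to $aw^{-n}$, and the right side to $aw^{-n}/(1+\varepsilon)$. So (\ref{eq count}) fails for large $t$, and then
$$\lc(t\gamma)<b(w)\le aw^{-n}\le(1-\varepsilon)^{-k/p}\big((1+\varepsilon)tM\big)^{n/p}.$$
Let $\varepsilon\to0$ and take the infimum over $g$. By Theorem \ref{thm CY}(1), $\limsup\lc(t\gamma)/t^{n/p}\le\vol(\gamma)$. The last assertion follows from Theorem \ref{thm big}(1).
\end{proof}

\begin{remark}\label{rmk wmob}
The multiplicity of an effective cycle at a point is the Lelong number of its current of integration. So on a projective manifold, $\vol(\gamma)$ is an upper bound for Lehmann's weighted mobility, when the latter is computed with cycles whose cohomology classes are multiples of $\gamma$. For curves the two are equal, by \cite[Theorem 1.3]{LX19} and Theorem \ref{thm big}(3).
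\end{remark}

\subsection{Divisors, curves and Zariski decomposition}

\begin{proof}[Proof of Theorem \ref{thm big}(3)]
The formula for $\alpha^p$ follows from Lemma \ref{lemma yau} and continuity. In the remaining two statements, both sides vanish outside $\N_k$, so let $\gamma\in\N_k$.

Let $p=1$. Then $\Det T_{ac}=T_{ac}^n$, and Boucksom's volume is $\mathrm{vol}(\gamma)=\sup_{T\in\cP(\gamma)}\int_XT_{ac}^n$. Theorem \ref{thm CY}(2) gives $\vol(\gamma)\le\mathrm{vol}(\gamma)$. If $\mathrm{vol}(\gamma)>0$, the singular Calabi--Yau theorem of \cite{Bou02} provides, for each smooth volume form $\mu$ of mass one, a current $T\in\cP(\gamma)$ with $T_{ac}^n=\mathrm{vol}(\gamma)\mu$ almost everywhere. This gives the opposite inequality.

Let $k=1$. Xiao's volume $V$ is defined by $V^{(n-1)/n}=\inf\langle\gamma,\omega\rangle$, where $\omega$ ranges over the K\"ahler classes of volume one. Restricting the infimum in Theorem \ref{thm CY}(1) to K\"ahler metrics gives $\vol(\gamma)\le V$.

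Conversely, let $g\le\Omega$ with $dd^c\Omega=0$. By the $\partial\bar\partial$-lemma, $\Omega=\alpha+\bar\partial\xi+\partial\bar\xi$, where $\alpha$ is a closed real $(1,1)$-form and $\xi$ is a $(1,0)$-form. The class of $\alpha$ is non-negative on $\N_1$, so it is nef by \cite{DP04}. It is also the de Rham class of $\Omega+\sigma+\bar\sigma$, where $\sigma=\partial\xi$. Since $\Omega^{n-2j}\wedge\sigma^j\wedge\bar\sigma^j\ge0$, we have the well-known inequality
$$\int_X\alpha^n=\int_X(\Omega+\sigma+\bar\sigma)^n\ge\int_X\Omega^n\ge\int_Xg^n.$$
Hence $\langle\gamma,\Omega\rangle=\langle\gamma,\alpha\rangle\ge V^{(n-1)/n}(\int_Xg^n)^{1/n}$. By Definition \ref{def vol}, $\vol(\gamma)\ge V$.
\end{proof}

The volumes in different dimensions are related by inequalities of Khovanskii--Teissier type.

\begin{corollary}
Let $\gamma\in\N_k$, and let $\omega$ be a K\"ahler class. Then
$$\langle\gamma,\omega^k\rangle\ge\vol(\gamma)^{\frac pn}(\omega^n)^{\frac kn},$$
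with equality if and only if $\gamma$ is a multiple of $\omega^p$. If $k\ge2$, then also
$$\vol(\gamma\cdot\omega)^{\frac{p+1}n}\ge\vol(\gamma)^{\frac pn}(\omega^n)^{\frac1n}.$$
\end{corollary}

\begin{proof}
Normalize $\omega^n=1$, and fix a K\"ahler metric $\omega$ in this class. Take $T\in\cP(\gamma)$ with $\Det T_{ac}\ge\vol(\gamma)\omega^n$. By (\ref{eq amgm}), $T_{ac}\wedge\omega^k\ge v(\gamma)\omega^n$, which gives the first inequality. In case of equality, $T$ has no singular part and all eigenvalues of $T_{ac}$ equal $v(\gamma)$. So $T=v(\gamma)\omega^p$. The converse follows from Lemma \ref{lemma yau}.

For the second inequality, let $g$ be a Hermitian metric of volume one. Take $T\in\cP(\gamma)$ with $\Det T_{ac}\ge\vol(\gamma)g^n$, and a K\"ahler metric $A\in\omega$ with $A^n=g^n$. If $\lambda_j$ are the eigenvalues of $A$ with respect to $g$, then $A\wedge g^{k-1}$ has the eigenvalues $\frac1k\sum_{j\in I}\lambda_j\ge\prod_{j\in I}\lambda_j^{1/k}$. So $\Det(A\wedge g^{k-1})\ge g^n$, and (\ref{eq amgm}) gives $\int T\wedge A\wedge g^{k-1}\ge v(\gamma)$. Now apply Theorem \ref{thm CY}(1) to $\gamma\cdot\omega$.
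\end{proof}

For a big class $\gamma$, define its negative part, following Boucksom \cite{Bou04}, by
$$N(\gamma)=\sum_Z\Big(\inf_{T\in\cP(\gamma)}\nu(T,Z)\Big)[Z].$$
Here $Z$ runs over the irreducible $k$-dimensional subvarieties, and $\nu(T,Z)$ is the generic Lelong number along $Z$. The next statement was proved for $k=1$ in \cite{Xia17}.

\begin{corollary}
For every big class $\gamma\in\N_k$, we have $\vol(\gamma-\{N(\gamma)\})=\vol(\gamma)$.
\end{corollary}

\begin{proof}
By Siu's decomposition \cite{Siu74}, $T\mapsto T-N(\gamma)$ is a bijection from $\cP(\gamma)$ onto $\cP(\gamma-\{N(\gamma)\})$. It preserves absolutely continuous parts, so Theorem \ref{thm CY}(2) applies.
\end{proof}

\section{Further discussions}

\subsection{Two simpler definitions}\label{sec examples}

For curves, it is enough to use K\"ahler metrics in Theorem \ref{thm CY}(1). For divisors, it is enough to use one volume form in Theorem \ref{thm CY}(2). In intermediate dimensions, neither simplification detects bigness.

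\begin{example}
Let $X=\mathbb P^2\times\mathbb P^2$, with hyperplane classes $h_1,h_2$, and let $\gamma=h_1^2+h_2^2$. For every K\"ahler class $\omega=ah_1+bh_2$,
$$\frac{\langle\gamma,\omega^2\rangle^2}{\omega^4}=\frac{(a^2+b^2)^2}{6a^2b^2}\ge\frac23.$$
But $\langle\gamma,h_1h_2\rangle=0$, so $\gamma$ is not big.
\end{example}

\begin{example}\label{eg torus}
Let $X$ be a complex torus, and let $2\le p\le n-2$. There is a constant semidefinite $(p,p)$-form that is not strongly positive (see \cite[Chapter III, \S1]{Dem12}). The segment joining $\omega_0^p$ to it meets the boundary of the strongly positive cone at a definite form $\tau$. Thus $\tau$ is a smooth closed positive current with $\Det\tau>0$ everywhere. Its class is not big, as one sees by averaging currents under translations. By Theorems \ref{thm big} and \ref{thm CY}, for every $V>0$ there is a volume form $\mu$ of mass one such that $\Det T_{ac}\ge V\mu$ has no solution in $\cP(\{\tau\})$.
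\end{example}

\subsection{Some questions}

The exponent $m$ in Theorem \ref{thm big} comes from the compactness argument in Proposition \ref{prop gain}, and we have not determined its best value. A formula for the local invariant $\fS$ in the range $2\le k\le n-2$ would make it explicit.

All the results above concern the cone of positive currents. On a projective manifold, they do not assert that an algebraic class of positive volume lies in the interior of the cone of effective cycles. It would be interesting to find the varieties and classes for which the upper bound in Remark \ref{rmk wmob} is attained by algebraic cycles.

\end{document}
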